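\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\bo}{{\rm O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ph}{P_{n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\title[The polyharmonic determinant as a double product]{The determinant of one-dimensional polyharmonic operators as a double product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Freitas and Lipovsk\'y for the regularised determinant of $\ph=(-1)^n(\partial_x)^{2n}$
on $(0,T)$ with Dirichlet boundary conditions, and of their asymptotics for large $n$. Starting from the definition, we show that
$\det\ph$ is the product of the numbers $\frac{2T}{j+k-1}\sin\frac{(j+k-1)\pi}{2n}$, $1\leq j,k\leq n$. Its logarithm is therefore
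given by a midpoint sum on the unit square, and the asymptotics follow with $\frac1{12}\log n+\bo(1)$ in place of the remainder
$\bo(n)$. The same method shows that bounded lower order terms, up to order $n$, have a factorially small effect.
\end{abstract}

\maketitle

\section{Introduction}

Consider an operator $A$ whose spectrum consists of eigenvalues $\mu_1,\mu_2,\dots$ with positive real parts, repeated according
to algebraic multiplicity. Following Ray and Singer~\cite{RS}, one sets
\begin{equation}\label{eq:def}
 \zeta_A(s)=\sum_{k=1}^\infty\mu_k^{-s},\qquad \log(\det A)=-\zeta_A'(0),
\end{equation}
where the series is continued analytically from large $\re s$ to the origin. Powers and logarithms take their principal values
throughout. On an interval, such determinants can be found without knowing the eigenvalues. For second order operators this goes back
to~\cite{GY,LS}, and a formula for operators of any even order is due to Burghelea, Friedlander and Kappeler~\cite{BFK}.

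We are concerned with the operator $\ph=(-1)^n(\partial_x)^{2n}$ in $L^2(0,T)$ with the Dirichlet conditions
$u^{(j)}(0)=u^{(j)}(T)=0$, $0\leq j<n$. Freitas and Lipovsk\'y~\cite{FL} found $\det\ph$ in closed form and determined its behaviour
for large $n$. Their proof, the only one we know of, starts from the formula in~\cite{BFK} and arrives at a weighted product of sines
and a product of factorials. Most of the work lies in estimating these two separately. The first takes a lower and an upper bound,
which use the Euler--Maclaurin formula and several series of zeta values, and the second takes bounds for the Barnes $G$-function.

Our purpose is to show that these estimates become unnecessary once each sine is paired with one of the integers making up the
factorials. This pairing is what one finds on computing the determinant directly from~\eqref{eq:def}, so the formula in~\cite{BFK}
is not needed either.

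\begin{thmx}\label{thm:main}
For all $n\geq1$ and $T>0$,
\begin{align}
 \det\ph&=\prod_{j,k=1}^n\frac{2T}{j+k-1}\,\sin\frac{(j+k-1)\pi}{2n}\label{eq:double}\\
 &=\left(\frac T2\right)^{n^2}\frac{(4n)^n}{\prod_{k=1}^{n-1}\sin^{2(n-k)}\left(\frac{k\pi}{2n}\right)}
 \prod_{k=0}^{n-1}\frac{k!}{(n+k)!}\,.\label{eq:FL}
\end{align}
As $n\to\infty$,
\begin{equation}\label{eq:asym}
 \log(\det\ph)=-n^2\log n+\left[\frac{7\zeta(3)}{2\pi^2}+\frac32+\log\frac T4\right]n^2+\frac1{12}\log n+\bo(1).
\end{equation}
\end{thmx}

The main theorem of~\cite{FL} consists of~\eqref{eq:FL} and of~\eqref{eq:asym} with $\bo(n)$ in place of the last two terms.
The advantage of~\eqref{eq:double} is that each factor is $T/n$ times a fixed function of $(j+k-1)/n$, so that the asymptotics are
those of a single Riemann sum. Bounds with explicit constants are also given in~\cite{FL}, whereas we do not keep track of the
constant in $\bo(1)$.

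The tools used for~\eqref{eq:double} are classical. That the determinant can be read off from the constant term in the expansion of
a canonical product is found in Voros~\cite{Vor}, Friedlander~\cite{Fri}, and Quine, Heydari and Song~\cite{QHS}; see also~\cite{HL},
and~\cite{LT} for boundary value problems on an interval. B\"ottcher and Widom~\cite{BW} expanded the characteristic determinant
of $\ph$ in products of Vandermonde determinants in order to locate its large eigenvalues. Our version~\eqref{eq:subsets} of that
expansion is a continuous analogue of Widom's formula for banded Toeplitz determinants~\cite{Wid}. We prove everything we need from
these sources. The deepest result quoted in the proof of Theorem~\ref{thm:main} is Hadamard's factorisation theorem.

The second result of~\cite{FL} is that smooth terms of order at most $n$ change $\log(\det\ph)$ by $\bo(1/n)$. We recover it in
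a stronger form.

\begin{thmx}\label{thm:pert}
Let $n\geq3$, $m\leq n$, and let
\[
 H_n=(-1)^n(\partial_x)^{2n}+\sum_{j=0}^m q_j(x)(\partial_x)^j
\]
on $(0,T)$ with Dirichlet boundary conditions, where the $q_j$ are measurable complex functions with $|q_j|\leq M$.
If $\varepsilon_n:=M\e^TT^n/(n-1)!\leq1/2$, then $\det H_n$ is defined and
\[
 |\log(\det H_n)-\log(\det\ph)|\leq2\varepsilon_n.
\]
\end{thmx}

Both $m$ and the $q_j$ may depend on $n$. For fixed $M$ the difference is thus smaller than any power of $1/n$,
and~\eqref{eq:asym} holds for $H_n$ as well. A common bound $M$ is automatic for a fixed perturbation with smooth coefficients.
In~\cite{FL} it is required explicitly when the coefficients depend on $n$, and some bound must also be understood when $m(n)$ is
unbounded; see Remark~\ref{rem:bound}.

\section{The determinant as a constant term}

We begin with the lemma that supplies the analytic continuation in both theorems.

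\begin{lemma}\label{lem:const}
Suppose that $\re\mu_k>0$, that $\sum|\mu_k|^{-\sigma}<\infty$ for some $\sigma\in(0,1)$, and that
\[
 \Phi_A(t):=\sum_{k=1}^\infty\log\left(1+\frac t{\mu_k}\right)=at^\rho+b\log t+c+\bo(t^{-\delta}),\qquad t\to+\infty,
\]
with $0<\rho<1$ and $\delta>0$. Then $\zeta_A$ extends meromorphically to $\re s>-\delta$, is analytic at zero, and
$\log(\det A)=-c$.
\end{lemma}

\begin{proof}
For $\re\mu>0$ and $0<\re s<1$, Euler's beta integral and an integration by parts give
\[
 \mu^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^{-s}}{t+\mu}\dd t
 =\frac{s\sin\pi s}{\pi}\int_0^\infty t^{-s-1}\log\left(1+\frac t\mu\right)\dd t.
\]
Since $|\log(1+z)|\leq\sqrt2\log(1+|z|)$ for $\re z\geq0$, we may sum over the $\mu_k$ under the integral when
$\max(\sigma,\rho)<\re s<1$. Inserting the expansion of $\Phi_A$ on $(1,\infty)$, and using $\Phi_A(t)=\bo(t)$ on $(0,1)$, we obtain
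\[
 \zeta_A(s)=\frac{s\sin\pi s}{\pi}\left[\frac a{s-\rho}+\frac b{s^2}+\frac cs+R(s)\right],
\]
with $R$ analytic for $-\delta<\re s<1$. Near zero this is $b+cs+\bo(s^2)$.
\end{proof}

The operator $\ph$ is the positive self-adjoint operator associated with the form $\int_0^T|u^{(n)}|^2$ on $W_0^{n,2}(0,T)$, and we
denote its eigenvalues by $\lambda_k$. To find $\Phi_{\ph}$, let $p(z)=z^{2n}+(-1)^nt$ for $t\in\mathbb C$, and put
\begin{equation}\label{eq:y}
 y_k(x)=\frac1{2\pi i}\oint\frac{z^{n-1-k}\,\e^{xz}}{p(z)}\dd z
 =\sum_{\ell=0}^\infty\bigl((-1)^{n+1}t\bigr)^\ell\frac{x^{2n\ell+n+k}}{(2n\ell+n+k)!},\qquad 0\leq k<n,
\end{equation}
the integral being taken over a circle enclosing the roots of $p$. These functions form a basis for the solutions of
$(-1)^ny^{(2n)}+ty=0$ that satisfy the boundary conditions at $0$. Write $By$ for the column with entries
$y(T),\dots,y^{(n-1)}(T)$, and set
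\[
 \Delta(t)=\det(By_0,\dots,By_{n-1}).
\]

\begin{lemma}\label{lem:had}
We have $\sum\lambda_k^{-\sigma}<\infty$ for $\sigma>1/(2n)$, and $\Delta(t)=\Delta(0)\prod_{k\geq1}(1+t/\lambda_k)$.
\end{lemma}

\begin{proof}
By the series in~\eqref{eq:y}, the entries of the matrix are entire in $t$ and bounded by $\exp(T|t|^{1/(2n)})$ for $|t|\geq1$.
Thus $\Delta$ has order at most $1/(2n)<1$. It vanishes at $t_0$ exactly when $-t_0$ is an eigenvalue. Both claims will follow from
Hadamard's theorem once we check that the order of this zero is $d=\dim\ker(\ph+t_0)$.

After a change of basis independent of $t$, we may assume that $y_0,\dots,y_{d-1}$ span this kernel at $t=t_0$. The first $d$ columns
then vanish at $t_0$, so it suffices to show that $B\dot y_0,\dots,B\dot y_{d-1},By_d,\dots,By_{n-1}$ are linearly independent there,
where the dot stands for $\partial_t$. A linear relation among them means that
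$v=\sum_{k<d}c_k\dot y_k+\sum_{k\geq d}c_ky_k$ lies in the domain of $\ph$. Differentiating the equation for $y_k$ in $t$ gives
$(\ph+t_0)v=-\sum_{k<d}c_ky_k$. This function is in both the range and the kernel of a self-adjoint operator, so $c_k=0$ for $k<d$.
Then $v$ itself is in the kernel, and the remaining $c_k$ vanish too.
\end{proof}

\section{The double product}

The integers in~\eqref{eq:double} come from the value of $\Delta$ at zero, and the sines from its behaviour at infinity.

\begin{lemma}\label{lem:delta}
We have
\begin{equation}\label{eq:zero}
 \Delta(0)=T^{n^2}\prod_{k=0}^{n-1}\frac{k!}{(n+k)!}=\prod_{j,k=1}^n\frac T{j+k-1}\,.
\end{equation}
If $t\neq0$ and $Z$ is the set of the $2n$ roots of $p$, then
\begin{equation}\label{eq:subsets}
 \Delta(t)=\sum_{S\subset Z,\ |S|=n}\ \frac{\exp\bigl(T\sum_{z\in S}z\bigr)}{\prod_{z\in S,\ z'\in Z\setminus S}(z-z')}\,.
\end{equation}
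\end{lemma}

\begin{proof}
At $t=0$ the entries are
\[
 y_k^{(j)}(T)=\frac{T^{n+k-j}}{(n+k)!}\cdot(n+k)(n+k-1)\cdots(n+k-j+1).
\]
The first factor can be taken out of the rows and columns. The rest is a monic polynomial of degree $j$ in $k$, and so contributes the
Vandermonde determinant of $0,\dots,n-1$, which is $\prod_{k<n}k!$. This proves~\eqref{eq:zero}.

For $t\neq0$, taking residues in~\eqref{eq:y} gives
\[
 y_k^{(j)}(T)=\sum_{z\in Z}z^j\cdot\frac{\e^{Tz}}{p'(z)}\cdot z^{n-1-k}.
\]
Apply the Cauchy--Binet formula. The term indexed by $S$ is $\prod_{z\in S}\e^{Tz}/p'(z)$ times two Vandermonde determinants with
the powers in opposite orders. Their product is $\prod(z-z')$, taken over ordered pairs of distinct points of $S$. Cancelling these
factors against those of $p'(z)=\prod_{z'\in Z\setminus\{z\}}(z-z')$ leaves~\eqref{eq:subsets}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:double} and~\eqref{eq:FL}]
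Let $t=r^{2n}$ with $r>0$, and put
\[
 x_j=\frac{j-1/2}{n},\qquad w_j=-i\e^{i\pi x_j},\qquad 1\leq j\leq n.
\]
The roots of $p$ are the $rw_j$, with positive real parts, and the $-r\overline{w_j}$, with negative real parts. Every denominator
in~\eqref{eq:subsets} is a constant times $r^{n^2}$, so as $r\to\infty$ the term with $S=\{rw_1,\dots,rw_n\}$ is exponentially larger
than all the others. By Lemma~\ref{lem:had}, for some $a,\eta>0$,
\begin{equation}\label{eq:PhiP}
 \Phi_{\ph}(t)=\log\left|\frac{\Delta(t)}{\Delta(0)}\right|
 =ar-n^2\log r-\log\Bigl(\Delta(0)\prod_{j,k=1}^n|w_j+\overline{w_k}|\Bigr)+\bo(\e^{-\eta r}).
\end{equation}
Lemma~\ref{lem:const} applies with $\rho=1/(2n)$ and any $\delta$, and gives
$\det\ph=\Delta(0)\prod_{j,k}|w_j+\overline{w_k}|$. This is~\eqref{eq:double}, in view of~\eqref{eq:zero} and
\[
 |w_j+\overline{w_k}|=|1-\e^{i\pi(x_j+x_k)}|=s_{j+k-1},\qquad\text{where } s_\ell:=2\sin\frac{\ell\pi}{2n}.
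\]

To pass to~\eqref{eq:FL}, note that $j+k-1$ takes the value $\ell$ exactly $\min(\ell,2n-\ell)$ times. Moreover $s_n=2$,
$s_{2n-\ell}=s_\ell$ and $\prod_{\ell=1}^{2n-1}|1-\e^{i\pi\ell/n}|=2n$, whence $\prod_{\ell=1}^{n-1}s_\ell^2=n$. Therefore
\[
 \prod_{j,k=1}^ns_{j+k-1}=2^n\prod_{\ell=1}^{n-1}s_\ell^{2\ell}=\frac{(2n)^n}{\prod_{\ell=1}^{n-1}s_\ell^{2(n-\ell)}}
 =\frac{2^{-n^2}(4n)^n}{\prod_{\ell=1}^{n-1}\sin^{2(n-\ell)}\left(\frac{\ell\pi}{2n}\right)}\,,
\]
and it remains to multiply by the first expression in~\eqref{eq:zero}.
\end{proof}

\section{Asymptotics of the double product}

Since $j+k-1=n(x_j+x_k)$, formula~\eqref{eq:double} reads
\begin{equation}\label{eq:riemann}
 \log(\det\ph)=n^2\log\frac Tn+\sum_{j,k=1}^nf(x_j+x_k),\qquad f(\xi)=\log\frac{2\sin(\pi\xi/2)}{\xi}\,.
\end{equation}
The points $(x_j,x_k)$ are the centres of the $n^2$ squares of side $1/n$ that tile $[0,1]^2$. We thus need an integral and the error
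of the midpoint rule.

\begin{lemma}\label{lem:int}
We have
\[
 J:=\int_0^1\!\!\int_0^1f(x+y)\dd x\dd y=\frac{7\zeta(3)}{2\pi^2}+\frac32-\log4.
\]
\end{lemma}

\begin{proof}
The Fourier series $\log(2\sin(\pi\xi/2))=-\sum_{\ell\geq1}\ell^{-1}\cos(\pi\ell\xi)$ converges in $L^2(0,2)$, so we may put
$\xi=x+y$ and integrate term by term. The result is
\[
 -\sum_{\ell\geq1}\frac1\ell\re\left[\left(\int_0^1\e^{i\pi\ell x}\dd x\right)^2\right]
 =\frac4{\pi^2}\sum_{\ell\text{ odd}}\frac1{\ell^3}=\frac{7\zeta(3)}{2\pi^2}.
\]
From this we subtract $\int_0^1\!\int_0^1\log(x+y)\dd x\dd y=\log4-\frac32$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:asym}]
The difference $n^2J-\sum f(x_j+x_k)$ is the sum, over the small squares, of the mean of $f(x+y)$ minus its value at the centre.
Now $f(\xi)$ is $\log(2-\xi)$ plus a function that is smooth on $[0,2]$. By Taylor's formula the smooth part contributes
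$\bo(n^{-2})$ per square, hence $\bo(1)$ in all. On a square with $2-x_j-x_k=\ell/n$, the logarithm contributes
\[
 \int_{-1/2}^{1/2}\int_{-1/2}^{1/2}\log\left(1-\frac{u+v}{\ell}\right)\dd u\dd v=-\frac1{12\ell^2}+\bo(\ell^{-3}).
\]
Indeed, this integral does not depend on $n$ and is finite for every $\ell\geq1$, and the means of $u+v$ and $(u+v)^2$ are $0$ and
$1/6$. There are $\min(\ell,2n-\ell)$ such squares, for $1\leq\ell<2n$. Hence
\[
 \sum_{j,k=1}^nf(x_j+x_k)=n^2J+\sum_{\ell=1}^n\frac1{12\ell}+\bo(1)=n^2J+\frac1{12}\log n+\bo(1).
\]
With~\eqref{eq:riemann} and Lemma~\ref{lem:int}, this completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Operators with lower order terms}

We shall identify $\det H_n/\det\ph$ with a Fredholm determinant. Identities of this kind are well known~\cite{For,GK,HL}, and the
one we need follows from Lemma~\ref{lem:const}.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. Besides the usual inequalities for these norms, we use
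the following facts about a trace class operator $K$ with eigenvalues $\nu_k$ and singular values $\tau_k$; see~\cite{GoKr,Sim}.
The Fredholm determinant is multiplicative, and $\det(I+K)=\prod(1+\nu_k)$. If $\|K\|_1<1$, this equals $\exp\tr\log(I+K)$, the
logarithm being given by its power series. Finally, Weyl's inequality $\sum|\nu_k|^\sigma\leq\sum\tau_k^\sigma$ holds for all
$\sigma>0$.

Write $H_n=\ph+Q$ and $K(t)=Q(\ph+t)^{-1}$, and assume the hypotheses of Theorem~\ref{thm:pert}.

\begin{lemma}\label{lem:K}
We have $\|K(t)\|_1\leq\varepsilon_n$ for $\re t\geq0$, and $\|K(t)\|_1=\bo(t^{-1/4})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $Vu(x)=\int_0^xu$. For $k\geq1$ the kernel of $V^k$ is $(x-y)^{k-1}/(k-1)!$ on $y<x$, so $\|V^k\|\leq\|V^k\|_2\leq T^k/k!$.
By the form of $\ph$, the operator $\ph^{-1/2}$ maps onto $W^{n,2}_0(0,T)$ and $U=(\partial_x)^n\ph^{-1/2}$ is an isometry.
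Thus $(\partial_x)^j\ph^{-1/2}=V^{n-j}U$ for $0\leq j\leq n$, which gives
\[
 \|Q\ph^{-1/2}\|\leq M\e^T,\qquad
 \sum_k\lambda_k^{-1/2}=\|V^nU\|_1\leq\|V^{n-1}\|_2\|V\|_2\leq\frac{T^n}{(n-1)!}\,.
\]
For $\re t\geq0$ it follows that
\[
 \|K(t)\|_1\leq M\e^T\sum_k\frac{\lambda_k^{1/2}}{|\lambda_k+t|}\leq\varepsilon_n.
\]
For $t>0$ we have $\lambda_k+t\geq\lambda_k^{3/4}t^{1/4}$, so the last sum is at most $t^{-1/4}\sum\lambda_k^{-1/4}$.
This series converges by Lemma~\ref{lem:had}, as $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
By Lemma~\ref{lem:K}, $H_n+t=(I+K(t))(\ph+t)$ is invertible for $\re t\geq0$, and the singular values of
$H_n^{-1}=\ph^{-1}(I+K(0))^{-1}$ are at most twice those of $\ph^{-1}$. The spectrum of $H_n$ therefore consists of eigenvalues
$\mu_k$ with $\re\mu_k>0$, and $\sum|\mu_k|^{-1/2}<\infty$ by Weyl's inequality.

The function $L(t)=\tr\log(I+K(t))$ is continuous for $t\geq0$, and $|L(t)|\leq2\|K(t)\|_1$. Taking Fredholm determinants in
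\[
 I+tH_n^{-1}=(I+K(t))\,(I+t\ph^{-1})\,(I+K(0))^{-1}
\]
we obtain
\[
 \Phi_{H_n}(t)=\Phi_{\ph}(t)+L(t)-L(0),\qquad t\geq0,
\]
since the two sides have the same exponential, are continuous, and vanish at zero. As $L(t)=\bo(t^{-1/4})$, expansion~\eqref{eq:PhiP}
and Lemma~\ref{lem:const} yield $\log(\det H_n)=\log(\det\ph)+L(0)$, and $|L(0)|\leq2\varepsilon_n$.
\end{proof}

\begin{remark}\label{rem:bound}
When $m(n)=n$, some restriction on the size of the $q_j$ is necessary even if they do not depend on $n$. Take $q_j=0$ for odd $j$ and
real constants for even $j$, so that $H_n$ is self-adjoint. If $n$ is even and $q_0,\dots,q_{n-1}$ are fixed, the min-max principle
shows that each eigenvalue of $H_n$ moves continuously to $-\infty$ as $(-1)^{n/2}q_n\to-\infty$. One can thus choose
$q_2,q_4,\dots$ in turn so that zero is an eigenvalue of $H_n$ for every even $n$.
\end{remark}

\end{document}
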